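# Positivity of all Sylow branching coefficients of symmetric groups for p ≥ 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$ be a prime and $P_n$ a Sylow $p$-subgroup of $S_n$. For every irreducible character $\theta$ of $P_n$ we determine all irreducible constituents of $\theta{\uparrow}^{S_n}$. This solves an open problem of Giannelli and Law. The answer consists of at most $\log_p n$ linear inequalities and one explicit exception. As a consequence, an irreducible character of $S_n$ lies over every irreducible character of $P_n$ as soon as it lies over every linear one, and we classify these characters.

## 1. Introduction

Throughout, $p$ is an odd prime. For $\theta\in\operatorname{Irr}(P_n)$ put
$$\Omega(\theta)=\{\lambda\vdash n : [\chi^\lambda{\downarrow}_{P_n},\theta]\neq0\}.$$
Let $\mathcal B_n(t)$ be the set of partitions of $n$ that fit in a $t\times t$ square. Let $m(\theta)$ be the largest and $M(\theta)$ the smallest integer in $[1,n]$ with $\mathcal B_n(m(\theta))\subseteq\Omega(\theta)\subseteq\mathcal B_n(M(\theta))$.

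### 1.1. Previous results

Giannelli and Law determined $\Omega(\theta)$ for the trivial character [GL18]. For linear $\theta$, the numbers $m(\theta)$ and $M(\theta)$ were found in [GL21] for $p\ge5$ and in [L] for $p=3$. Those papers also determine $\Omega(\theta)$ for the "quasi-trivial" linear characters.

The best general results are in [GL25], for $p\ge5$. That paper attaches labelled trees and statistics $\gamma_0,\gamma_1,\dots$ to each $\theta$, and proves the following.

- $M(\theta)=n-\gamma_0$ and $m(\theta)=n-\gamma_0-\gamma_1-\epsilon$, with an explicit $\epsilon\in\{0,1,2\}$.
- $\Omega(\theta)$ is determined when $\gamma_1=0$.
- Membership in $\Omega(\theta)$ is decided for hooks and for partitions with at most two rows or two columns.

Deciding membership in the remaining range $\mathcal B_n(M(\theta))\setminus\mathcal B_n(m(\theta))$ is stated as an open problem in [GL25, §§1 and 6]. To my knowledge it has remained open even for linear $\theta$. The later papers [GuL] and [V] concern, respectively, restrictions with few linear constituents and the trivial character at $p=2$.

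### 1.2. The main theorem

We use symmetric functions in $z_1,z_2,\dots$ as in [Mac], and write $f[A]$ for plethysm. Put $\psi_r=\sum_i z_i^r$ and
$$X=\psi_1,\qquad C=\frac{X^p+(p-1)\psi_p}{p},\qquad L=\frac{X^p-\psi_p}{p}.$$
Then $C$ and $L$ are the Frobenius characteristics of the characters of $S_p$ induced from the trivial and from a nontrivial linear character of $P_p$.

Let $F_\theta$ be the Frobenius characteristic of $\theta{\uparrow}^{S_n}$. Thus $\Omega(\theta)=\operatorname{supp}F_\theta$, where $\operatorname{supp}$ denotes the support in the Schur basis. Recall that $P_{p^k}=P_{p^{k-1}}\wr P_p$ and that $P_n$ is a direct product of such groups. The standard description of the characters of wreath products gives these rules.

- For $n=1$, $F_\theta=X$.
- If $\theta=\theta_1\times\dots\times\theta_r$, or if $\theta$ is induced from a character $\theta_1\times\dots\times\theta_p$ of the base group, then $F_\theta=\prod_iF_{\theta_i}$.
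- Otherwise $\theta$ is the standard extension of some $\varphi^{\times p}$, multiplied by a linear character $\phi$ of the top group $P_p$. Then $F_\theta=C[F_\varphi]$ if $\phi$ is trivial, and $F_\theta=L[F_\varphi]$ if not.

Let $\mathcal E$ be the smallest set that contains $X$ and is closed under products, multiplication by positive integers, $A\mapsto C[A]$ and $A\mapsto L[A]$. Every $F_\theta$ lies in $\mathcal E$.

For a partition $\nu=(\nu_1,\dots,\nu_\ell)$ with $\nu_\ell\ge2$, put
$$\nu^-=(\nu_1,\dots,\nu_{\ell-1},\nu_\ell-1,1).$$
We attach a partition $\mu$ and positive integers $c,d$ to each $F\in\mathcal E$ by the following table. Here $A$ and $B$ have data $(\alpha,c_A,d_A)$ and $(\beta,c_B,d_B)$, and partitions are added and scaled componentwise.

| $F$ | $\mu$ | $c$ | $d$ |
|---|---|---|---|
| $X$ | $(1)$ | $1$ | $1$ |
| $NA$, with $N\in\mathbb Z_{>0}$ | $\alpha$ | $Nc_A$ | $Nd_A$ |
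| $AB$, with $\ell(\alpha)>\ell(\beta)$ | $\alpha+\beta$ | $c_Ac_B$ | $d_Ac_B$ |
| $AB$, with $\ell(\alpha)=\ell(\beta)$ | $\alpha+\beta$ | $c_Ac_B$ | $d_Ac_B+c_Ad_B$ |
| $C[A]$ | $p\alpha$ | $(c_A^p+(p-1)c_A)/p$ | $c_A^{p-1}d_A$ |
| $L[A]$, with $c_A\ge2$ | $p\alpha$ | $(c_A^p-c_A)/p$ | $c_A^{p-1}d_A$ |
| $L[A]$, with $c_A=1$ | $(p\alpha)^-$ | $d_A$ | $d_A$ |

Lemma 3.1 shows that these data depend only on $F$, and that $\mu$ is the lexicographically greatest element of $\operatorname{supp}F$. Call $F$ **punctured** if $c=d$ and the last part of $\mu$ is at least $2$.

A **peeling** of a partition $\lambda$ repeatedly deletes the first row or the first column until nothing is left. Its **sequence** $a=(a_1,a_2,\dots)$ lists the numbers of boxes deleted, followed by zeros. The peeling is **greedy** if each step deletes the longer of the first row and the first column, with ties broken arbitrarily. For example, $(7,2,2,1,1)$ has greedy peeling sequence $(7,4,2)$.

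Finally, write $a\preceq\mu$ if
$$\sum_{i=1}^k\frac{a_i}{2^i}\le\sum_{i=1}^k\frac{\mu_i}{2^i}\qquad\text{for all }k\ge1 .$$

**Theorem A.** *Let $p\ge5$. Let $F\in\mathcal E$ have degree $n$ and data $(\mu,c,d)$. Let $a$ be any greedy peeling sequence of $\lambda\vdash n$. Then $\lambda\in\operatorname{supp}F$ if and only if*

1. *$a\preceq\mu$, and*
2. *if $F$ is punctured, then $a\neq\mu^-$.*

*Taking $F=F_\theta$ determines $\Omega(\theta)$ for every $n$ and every $\theta\in\operatorname{Irr}(P_n)$.*

Only the inequalities with $k<\ell(\mu)$ need checking, and there are at most $\log_pn$ of them; see (2.3) and (T4) below. The box bounds of [GL25] correspond to the first two inequalities, together with condition 2.

**Example.** Take $p=5$ and the linear character of $P_{125}$ with $F_\theta=C[L[L]]$. Its set $\Omega(\theta)$ is only partly described in [GL25, Example 4.13]. The table gives $\mu=(100,20,5)$ and $c=d=1$. Hence
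$$\lambda\in\Omega(\theta)\iff a_1\le100,\quad 2a_1+a_2\le220,\quad a\ne(100,20,4,1).$$

It was known that $\mathcal B_n\big(\frac{p-2}{p}n\big)\subseteq\bigcap_\theta\Omega(\theta)$ [GL25, Corollary 6.2]. We determine this intersection exactly.

**Corollary B.** *Let $p\ge5$ and put $\rho_i=\lfloor n/p^{i-1}\rfloor-\lfloor n/p^i\rfloor$. Let $a$ be a greedy peeling sequence of $\lambda\vdash n$. The following are equivalent.*

*(i) $\chi^\lambda{\downarrow}_{P_n}$ contains every irreducible character of $P_n$.*

*(ii) $\chi^\lambda{\downarrow}_{P_n}$ contains every linear character of $P_n$.*

*(iii) $a\preceq\rho$, and moreover $a\neq\rho$ if $p^k\le n<p^k+p^{k-1}$ for some $k\ge1$.*

For $p=3$ the conditions of Theorem A are still necessary but are not sufficient. We obtain $M(\theta)=n-\gamma_0$ for all $\theta$ at $p=3$ as well (§6). The prime $2$ is not treated.

**Method and credit.** Necessity follows from a leading-term computation. For sufficiency we delete the first row and bound each resulting graded piece of $F$ from below by elements of $\mathcal E$ of smaller degree (Proposition 4.3). This is why we work with all of $\mathcal E$.

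The use of products of unequal Schur functions, and of multiplicity two to pass through a wreath product, comes from [GL21, GL25]. Plethysm was applied to Sylow branching in [LO]. Maximal constituents of plethysms of Schur functions are studied in [PW].

## 2. Preliminaries

Write $A\ge B$ if $A-B$ is a nonnegative integer combination of Schur functions. The letter $T$ always denotes $C$ or $L$. Since $\psi_p[\,\cdot\,]$ is additive,
$$T[A+B]=T[A]+T[B]+\sum_{i=1}^{p-1}\frac1p\binom pi A^{p-i}B^i. \tag{2.1}$$
Also
$$A^p=C[A]+(p-1)L[A]. \tag{2.2}$$
If $A\ge0$ then $T[A]\ge0$. So by (2.1), $A\ge B\ge0$ implies $T[A]\ge T[B]$.

Every $F\in\mathcal E$ is homogeneous and Schur positive, and is a polynomial in the odd power sums. In particular $\operatorname{supp}F$ is closed under conjugation. Put $C^{(0)}=L^{(0)}=X$, $C^{(j+1)}=C[C^{(j)}]$ and $L^{(j+1)}=L[L^{(j)}]$.

### The order $\preceq$

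Let $a$ be a sequence of nonnegative integers and $\mu$ a partition of the same size. Put $\Delta_k=\sum_{i\le k}2^{k-i}(\mu_i-a_i)$, so that $a\preceq\mu$ means $\Delta_k\ge0$ for all $k$. Since $2^{k-i}=1+\sum_{j=i}^{k-1}2^{j-i}$, we have
$$\Delta_k=\sum_{j<k}\Delta_j+\sum_{i\le k}(\mu_i-a_i). \tag{2.3}$$
The last sum is nonnegative for $k\ge\ell(\mu)$. So the inequalities with $k<\ell(\mu)$ imply all the others. Formula (2.3) also shows that $a\preceq\mu$ whenever $\mu$ dominates $a$. Clearly $\preceq$ is a partial order.

### Quoted results

Let $\mathcal P^\circ(m)$ be the set of partitions of $m$ other than $(m-1,1)$ and its conjugate. Let $\mathcal B^\circ_m(t)$ be $\mathcal B_m(t)$ with $(t,m-t-1,1)$, $(t,2,1^{m-t-2})$ and their conjugates removed. A **basic set of type $(m,t)$** is one of the following:

- $\mathcal B_m(t)$, with $m/2<t\le m$;
- $\mathcal B^\circ_m(t)$, with $m/2+2<t\le m-5$;
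- $\mathcal P^\circ(m)$, with $t=m\ge5$.

Apart from standard facts, we use only the following three results, in which $p\ge5$.

**(K1)** [GL25, Proposition 2.13]. Let $K_1,K_2$ be basic sets of types $(m_1,t_1)$ and $(m_2,t_2)$. Every $\lambda\in\mathcal B_{m_1+m_2}(t_1+t_2-1)$ occurs in some $s_{\kappa^1}s_{\kappa^2}$ with $\kappa^i\in K_i$.

**(K2)** [GL25, Proposition 2.8 and Lemma 2.14]. Let $K$ be a basic set of the form $\mathcal B_m(t)$ or $\mathcal B_m^\circ(t)$, with $t>m/2+1$. Every $\lambda\in\mathcal B_{pm}(pt-1)$ occurs in some $s_{\kappa^1}\cdots s_{\kappa^p}$ with $\kappa^1,\dots,\kappa^p\in K$ not all equal.

**(K3)** [GL18, Theorem A], [GL21, Lemmas 4.2 and 4.3]. For $j\ge0$ and $n=p^{j+1}$,
$$\operatorname{supp}C[C^{(j)}]=\mathcal P^\circ(n),\qquad \operatorname{supp}L[C^{(j)}]=\mathcal B_n(n-1).$$

## 3. Leading terms and necessity

In this section $p$ is any odd prime.

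**Lemma 3.1.** *Let $(\mu,c,d)$ be computed from any construction of $F\in\mathcal E$, and let $\ell=\ell(\mu)$.*

*(a) The lexicographically leading term of $F$ is $cz^\mu$. The coefficient of $z^\mu z_{\ell+1}/z_\ell$ in $F$ is $d$.*

*(b) Every monomial $z^a$ of $F$ satisfies $a\preceq\mu$.*

*Proof.* Fix real numbers $u_i$ with $u_i\ge2u_{i+1}>0$ for all $i$. Give the Laurent monomial $z^a$ the weight $\sum_i u_ia_i$. Put $Y_k=\sum_{j>k}z_j/z_k$. Let $O_k$ stand for any linear combination of Laurent monomials of weight at most $-u_k$.

Each term of $Y_k$ has weight in $(-u_k,-u_k/2]$. Hence $Y_k^2=O_k$. If $j<k$, then both $Y_j$ and $O_j$ are of the form $O_k$.

We prove by induction on the construction that
$$F=z^\mu\,(c+dY_\ell+O_\ell). \tag{3.1}$$
This holds for $X=z_1(1+Y_1)$. By the preceding remarks it passes to integer multiples and products, with the data in the table.

Suppose $A=z^\alpha(c_A+d_AY_k+O_k)$, where $k=\ell(\alpha)$. Then
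$$A^p=z^{p\alpha}(c_A^p+pc_A^{p-1}d_AY_k+O_k),\qquad \psi_p[A]=z^{p\alpha}(c_A+O_k).$$
This gives (3.1) for $C[A]$, and for $L[A]$ when $c_A\ge2$. When $c_A=1$ it gives
$$L[A]=z^{p\alpha}(d_AY_k+O_k)=z^{p\alpha}\,\frac{z_{k+1}}{z_k}\,(d_A+d_AY_{k+1}+O_{k+1}),$$
which matches the last row of the table. This proves (3.1).

For (a), take $u_i=N^{-i}$ with $N$ an integer greater than $\deg F$. Weight order on the monomials of $F$ is then lexicographic order. No term of $Y_\ell$ can occur in $O_\ell$, so (a) follows.

For (b), take $u_i=2^{-i}$ for $i\le k$ and $u_i=\varepsilon2^{-i}$ for $i>k$, where $0<\varepsilon\le1$. By (3.1), the weight of $z^a$ is at most that of $z^\mu$. Let $\varepsilon\to0$. ∎

By (a), the data depend only on $F$, and $\mu$ is the lexicographically greatest element of $\operatorname{supp}F$. Define the **length** $\ell(F)=\ell(\mu)$ and the **tail sums**
$$g_i(F)=\mu_{i+1}+\mu_{i+2}+\cdots\qquad(i\ge0).$$
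Thus $g_0=\deg F$, and $g_i>0$ exactly when $i<\ell(F)$. We record four properties.

**(T1)** $d\ge c\ge1$.

**(T2)** A product is punctured if and only if exactly one factor has maximal length and that factor is punctured.

**(T3)** If $c=d$, then the last part of $\mu$ is a power of $p$. If also $\ell(F)=1$, then $F=NC^{(j)}$ for some $N\ge1$ and $j\ge0$.

**(T4)** Tail sums add under products. We have $g_i(T[A])=pg_i(A)$, except that $g_{\ell(A)}(L[A])=1$ when $c_A=1$. Consequently $g_i\ge pg_{i+1}$ for all $i$.

All four follow by induction from the table, using two observations. First, the ratio $d/c$ of a product is the sum of the ratios of its factors of maximal length. Second, in the fifth and sixth rows $c=T[c_A]\le c_A^p\le d$ by (2.2), and $c=d$ holds there only if $T=C$ and $c_A=d_A=1$.

**Proposition 3.2.** *Let $F\in\mathcal E$ and $\lambda\in\operatorname{supp}F$. Then every peeling sequence $a$ of $\lambda$ satisfies conditions 1 and 2 of Theorem A.*

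*Proof.* Put $f_i=h_{a_i}$ if step $i$ deletes a row, and $f_i=e_{a_i}$ if it deletes a column. If $\nu$ is what remains after $j$ steps, Pieri's rules give
$$s_\lambda\le f_1\cdots f_j\,s_\nu. \tag{3.2}$$

The functions $h_r$ and $e_r$ are congruent modulo the ideal generated over $\mathbb Q$ by the even power sums. The function $F$ is orthogonal to this ideal. So in any inner product with $F$ we may replace a factor $e_r$ by $h_r$. Therefore
$$0<\langle F,s_\lambda\rangle\le\langle F,f_1f_2\cdots\rangle=\langle F,h_{a_1}h_{a_2}\cdots\rangle.$$
The right side is the coefficient of $z^a$ in $F$. By Lemma 3.1(b), $a\preceq\mu$.

Suppose now that $a=\mu^-$, and let $r=\mu_\ell$ be the last part of $\mu$. After $\ell-1$ steps the remaining shape $\nu$ is $(r-1,1)$ or its conjugate. Hence $s_\nu$ is $h_{r-1}h_1-h_r$ or $e_{r-1}e_1-e_r$. By (3.2) and Lemma 3.1(a),
$$0<\langle F,s_\lambda\rangle\le\langle F,\,h_{\mu^-}-h_\mu\rangle=d-c .$$
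So $F$ is not punctured. ∎

## 4. Deleting the first row

In §§4 and 5 we assume $p\ge5$. Write $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, and let $R$ be the linear map with $Rs_\lambda=s_{\bar\lambda}$.

**Lemma 4.1.** *If $A,B\ge0$, then $R(AB)\ge (RA)(RB)$ and $R(T[A])\ge T[RA]$.*

*Proof.* Take $N$ larger than all degrees involved. Let $V$ and $W$ be polynomial representations of $GL_{N+1}(\mathbb C)$ with characters $A$ and $B$. Let $U$ be the group of upper unitriangular matrices that differ from the identity only in the first row.

In the irreducible representation of highest weight $\lambda$, the $U$-fixed vectors form the irreducible representation of $GL_1\times GL_N$ of highest weight $(\lambda_1;\bar\lambda)$. Indeed, a $U$-fixed highest weight vector for this subgroup is a highest weight vector for $GL_{N+1}$. So $V^U$ has $GL_N$-character $RA$.

The first inequality now follows from $V^U\otimes W^U\subseteq(V\otimes W)^U$.

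For the second, $T[A]$ is the character of an eigenspace of the cyclic shift on $V^{\otimes p}$. The eigenvalue is $1$ for $T=C$ and a primitive $p$-th root of unity for $T=L$. The $U$-fixed part of this eigenspace contains the corresponding eigenspace in $(V^U)^{\otimes p}$, whose character is $T[RA]$. ∎

For $F\in\mathcal E$, let $R_yF$ be the component of $RF$ of degree $g_1(F)+y$. Then $RF=\sum_{y\ge0}R_yF$, and for $\lambda\vdash\deg F$,
$$\langle F,s_\lambda\rangle=\langle R_yF,s_{\bar\lambda}\rangle\qquad\text{if }\lambda_1=\mu_1-y. \tag{4.1}$$

**Lemma 4.2.** *Let $F\in\mathcal E$ have data $(\mu,c,d)$.*

*(a) If $\ell(F)=1$, then $R_0F=c$. If $\ell(F)\ge2$, then $R_0F$ lies in $\mathcal E$ and has data $(\bar\mu,c,d)$.*

*(b) If $F=T[A]$ with $\ell(A)\ge2$, and $A_0=R_0A$, then*
$$R_1F=A_0^{p-1}R_1A+X\big(A_0^p-T[A_0]\big).$$

*(c) If $F=L[A]$ with $\ell(A)=1$ and $c_A=1$, then $R_1F\ge X^2$.*

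*Proof.* Write $F^\sharp=F(1,z_1,z_2,\dots)$. By the branching rule, $s_\lambda^\sharp$ has lowest component $s_{\bar\lambda}$. If $\lambda_1>\lambda_2$, its next component is $Xs_{\bar\lambda}$. By (T4) we have $\mu_1>\frac12\deg F$. Therefore
$$F^\sharp=R_0F+(R_1F+XR_0F)+\text{terms of higher degree}. \tag{4.2}$$
Also $(AB)^\sharp=A^\sharp B^\sharp$ and $T[A]^\sharp=T[A^\sharp]$. In particular $R_0(AB)=R_0A\cdot R_0B$.

We argue by induction on the construction of $F$. In case (b) we have $A_0\in\mathcal E$, so $T[A_0]\ne0$. By (2.1), the two lowest components of $T[A^\sharp]$ are
$$T[A_0]\qquad\text{and}\qquad A_0^{p-1}(R_1A+XA_0).$$
Comparing with (4.2) gives $R_0F=T[A_0]$ and proves (b).

In case (c) we have $A^\sharp=1+d_AX+A_2+\cdots$, where $A_2\ge0$ has degree $2$. By (2.1),
$$L[A^\sharp]=d_AX+\Big(A_2+\frac{p-1}2d_A^2X^2\Big)+\cdots .$$
Thus $R_0F=d_AX$ and $R_1F=A_2+\big(\frac{p-1}2d_A^2-d_A\big)X^2$. Since $p\ge5$, this is at least $X^2$.

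If $F=T[A]$ has length at least $2$, then (b) or (c) applies. So the formulas found for $R_0$ show that $R_0F\in\mathcal E$ whenever $\ell(F)\ge2$. By (4.2), $(R_0F)(z_2,z_3,\dots)$ is the coefficient of $z_1^{\mu_1}$ in $F$. The rest of (a) now follows from Lemma 3.1(a). ∎

Write $x_+=\max(x,0)$, and let $F$ have tail sums $g_i$. For $y\ge1$, a **$y$-model** of $F$ is an unpunctured $G\in\mathcal E$ whose sequence of tail sums is
$$\big(g_1+y,\ (g_2-y)_+,\ (g_3-y)_+,\ \dots\big). \tag{4.3}$$
We call $R_0F$ the **$0$-model** of $F$. It satisfies (4.3) with $y=0$, but it may be punctured. When it is a positive integer, we regard it as unpunctured, of length $0$, with all tail sums $0$.

**Proposition 4.3.** *Let $F\in\mathcal E$.*

*(a) If $\ell(F)=2$, then $R_1F\ge G$ for some $1$-model $G$ of $F$.*

*(b) If $\ell(F)\ge3$ and $1\le y\le g_2(F)$, then $R_yF\ge G+G'$ for some $y$-models $G,G'$ of $F$, possibly equal.*

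*Proof.* We use induction on the construction of $F$. There is nothing to prove for $X$, and both statements pass to integer multiples.

**Case 1: $F=AB$.** By Lemma 4.1,
$$R_yF\ge R_{y_A}A\cdot R_{y_B}B\qquad\text{whenever } y_A+y_B=y .$$

Suppose $\ell(F)=2$, say with $\ell(A)=2$. Take a $1$-model $G_A\le R_1A$ of $A$. It has length $1$, and $R_0B$ has length at most $1$. By (T2), $G_A\cdot R_0B$ is a $1$-model of $F$.

Now suppose $\ell(F)\ge3$. Choose $k\ge2$ with $g_{k+1}(F)<y\le g_k(F)$. Then choose integers $y_A,y_B$ with
$$y_A+y_B=y,\qquad g_{k+1}(A)\le y_A\le g_k(A),\qquad g_{k+1}(B)\le y_B\le g_k(B). \tag{4.4}$$
Call such a pair *bad* if $(y_A,y_B)=(g_k(A),0)$ and $g_k(B)\ge2$, or if the same holds with $A$ and $B$ exchanged.

In the first situation, replace the pair by $(g_k(A)-1,1)$. This still satisfies (4.4), because $g_k(A)=y\ge1$ implies $g_{k+1}(A)<g_k(A)$. The new pair is not bad, since $0<1<g_k(B)$. The second situation is symmetric. So we may assume that the pair is not bad.

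If $y_A\ge1$, then $1\le y_A\le g_2(A)$, so (b) applies to $A$. The same holds for $B$. At least one of $y_A,y_B$ is positive. Hence $R_yF$ is at least a sum of two products $G_AG_B$, where $G_A$ is a $y_A$-model of $A$ and $G_B$ is a $y_B$-model of $B$. We check that any such product is a $y$-model of $F$.

The numbers $g_j(A)-y_A$ and $g_j(B)-y_B$ are both nonnegative for $2\le j\le k$, and both nonpositive for $j>k$. So $G_AG_B$ has the tail sums (4.3).

Suppose $G_AG_B$ is punctured. By (T2), one factor is punctured and strictly longer than the other. That factor must be a $0$-model, say $G_B=R_0B$ with $y_B=0$. Then $g_{k+1}(B)=0$, so $\ell(G_B)\le k$. Since $1\le y_A\le g_k(A)<g_{k-1}(A)$, we have $\ell(G_A)\ge k-1$. Therefore $\ell(G_A)=k-1$ and $\ell(G_B)=k$.

The first equality gives $y_A=g_k(A)$. The second shows that $g_k(B)$ is the last part of the partition attached to the punctured function $G_B$, so $g_k(B)\ge2$. Thus the pair is bad, a contradiction.

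**Case 2: $F=T[A]$ with $\ell(A)=1$.** If $\ell(F)\ge2$, then $T=L$ and $c_A=1$. In this case $g_1(F)=1$ and $g_2(F)=0$. So $X^2$ is a $1$-model of $F$, and Lemma 4.2(c) applies.

**Case 3: $F=T[A]$ with $\ell(A)=2$.** Here $g_2(F)\le1$, so only $y=1$ occurs. A $1$-model of $F$ is any unpunctured element of length $1$ and degree $pg_1(A)+1$.

Let $A_0=R_0A$, which has length $1$, and take a $1$-model $G_A\le R_1A$ of $A$. By (T2), both $A_0^{p-1}G_A$ and $X\,C[A_0]$ are $1$-models of $F$. Lemma 4.2(b) and (2.2) give
$$R_1F\ge A_0^{p-1}G_A\quad\text{if }T=C,\qquad R_1F\ge A_0^{p-1}G_A+X\,C[A_0]\quad\text{if }T=L .$$
This suffices, since $\ell(F)=2$ when $T=C$.

**Case 4: $F=T[A]$ with $\ell(A)\ge3$.** Here $g_1(F)=pg_1(A)$ and $g_2(F)=pg_2(A)$. Write $y=pq+r$ with $0\le r<p$. For $j\ge2$, property (T4) and $y\ge1$ give
$$(g_j(F)-y)_+=(pg_j(A)-y)_+=(p-r)\,(g_j(A)-q)_++r\,(g_j(A)-q-1)_+ .$$
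So any product of $p-r$ $q$-models and $r$ $(q+1)$-models of $A$ has the tail sums (4.3) for $F$.

Such a product is also unpunctured. The only factor that could be punctured is $R_0A$, which occurs when $q=0$, and then $r\ge1$. If $R_0A$ is punctured, the last nonzero tail sum of $A$ is at least $2$. Every $1$-model of $A$ then has the same length as $R_0A$, and (T2) applies. Thus every such product is a $y$-model of $F$.

If $r=0$, then $1\le q\le g_2(A)$. So $R_qA\ge H+H'$ for some $q$-models $H,H'$ of $A$. By Lemma 4.1 and (2.1),
$$R_yF\ge T[R_qA]\ge H^{p-1}H'+H(H')^{p-1}.$$

If $r>0$, then $q+1\le g_2(A)$. So $R_qA\ge G$ for a $q$-model $G$ of $A$, and $R_{q+1}A\ge H+H'$ for $(q+1)$-models $H,H'$ of $A$. By Lemma 4.1 and (2.1),
$$R_yF\ge(R_qA)^{p-r}(R_{q+1}A)^r\ge G^{p-r}H^r+G^{p-r}(H')^r .$$
In both cases (b) follows. ∎

## 5. Proof of Theorem A

Necessity is Proposition 3.2. We prove sufficiency by induction on $n$, for all $F\in\mathcal E$ and all greedy peelings at once.

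Let $a$ be a greedy peeling sequence of $\lambda$ satisfying conditions 1 and 2. Since $\operatorname{supp}F$ is closed under conjugation, we may assume that the first step deletes a row. Then
$$\ell(\lambda)\le\lambda_1=a_1=\mu_1-y\qquad\text{for some }y\ge0,$$
and $\bar a=(a_2,a_3,\dots)$ is a greedy peeling sequence of $\bar\lambda$. Write $g_i=g_i(F)$. There are four cases.

**Case 1: $\ell(F)=1$ and $y\le1$.** If $y=0$, then $\lambda=\mu\in\operatorname{supp}F$. If $y=1$, then $\lambda=(n-1,1)$ and $a=\mu^-$. So $F$ is unpunctured, and $\langle F,s_\lambda\rangle=d-c>0$.

**Case 2: $\ell(F)\ge2$ and $y=0$.** By Lemma 4.2(a), $\bar a$ satisfies conditions 1 and 2 for $R_0F$. Induction and (4.1) give $\lambda\in\operatorname{supp}F$.

**Case 3: $\ell(F)\ge2$ and $1\le y\le\max(g_2,1)$.** Proposition 4.3 gives a $y$-model $G\le R_yF$. It is unpunctured and has degree $|\bar\lambda|<n$. Let $\nu$ be its partition. By induction and (4.1), it suffices to show $\bar a\preceq\nu$.

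We need only check the inequalities with $1\le k<\ell(\nu)$. For these $k$ we have $g_{k+1}>y$. So (4.3) gives $\nu_1=\mu_2+2y$ and $\nu_i=\mu_{i+1}$ for $2\le i\le k$. Since $y=\mu_1-a_1$,
$$\sum_{i=1}^k\frac{\nu_i-a_{i+1}}{2^i}=2\sum_{i=1}^{k+1}\frac{\mu_i-a_i}{2^i}\ge0 .$$

**Case 4: $y>\max(g_2,1)$.** For $A\in\mathcal E$ put $t(A)=g_0(A)-g_1(A)-g_2(A)$. In this case
$$\lambda\in\mathcal B_n(t(F)-1)\cap\mathcal B_n(n-2). \tag{5.1}$$

For $A\in\mathcal E$ of degree $m<n$, put $t=t(A)$ and
$$K(A)=\begin{cases}\mathcal P^\circ(m)&\text{if $A$ is punctured and }\ell(A)=1,\\ \mathcal B^\circ_m(t)&\text{if $A$ is punctured and }\ell(A)=2,\\ \mathcal B_m(t)&\text{otherwise.}\end{cases}$$

*Claim. $K(A)$ is a basic set of type $(m,t)$ contained in $\operatorname{supp}A$. If $m\ge3$, then $t>m/2+1$.*

By (T4) we have $t\ge19m/25$, and $t=m$ if $m\le4$. So $t>m/2$ always, and $t>m/2+1$ for $m\ge3$. In the first case of the definition, $t=m\ge5$ by (T3). In the second, $m-t=g_1(A)\ge5$ by (T3), so $m\ge25$ and $t>m/2+2$. Thus $K(A)$ is basic.

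Let $\alpha$ be the partition attached to $A$. Let $b$ be a greedy peeling sequence of some $\kappa\in K(A)$. Then
$$\alpha_1-b_1\ge g_2(A),\qquad \sum_{i\le k}(\alpha_i-b_i)\ge-g_k(A)\ge-g_2(A)\quad(k\ge2).$$
By (2.3) and induction on $k$, we get $b\preceq\alpha$.

If $A$ is punctured, then also $b\ne\alpha^-$. For $\ell(A)\ge3$ this holds because $b_1<\alpha_1$. For $\ell(A)\le2$, the partitions with peeling sequence $\alpha^-$ are exactly those removed in the definition of $K(A)$. The inductive hypothesis now gives $\kappa\in\operatorname{supp}A$, which proves the claim.

Integer factors change neither the support nor the tail sums, and $F\neq X$ because $y\ge2$. So we may assume that $F=AB$ or $F=T[A]$.

If $F=AB$, then $t(F)=t(A)+t(B)$. The claim, (K1) and (5.1) give $\lambda\in\operatorname{supp}F$.

Let $F=T[A]$ with $\deg A=m$. If $\kappa^1,\dots,\kappa^p\in\operatorname{supp}A$ are not all equal, then
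$$F\ge s_{\kappa^1}\cdots s_{\kappa^p}. \tag{5.2}$$
This follows by applying (2.1) to $A=s_{\kappa^1}+(A-s_{\kappa^1})$.

By (T4), $t(F)\le p\,t(A)$. So the claim, (K2), (5.1) and (5.2) give $\lambda\in\operatorname{supp}F$, unless $m\le2$ or $A$ is punctured of length $1$. By (T3), this leaves three possibilities.

- *$A=NX^2$.* By (5.1), $\lambda$ has at least two rows. Also $\lambda_1\ge3$, since $\lambda_1\ge\ell(\lambda)$ and $n\ge10$. So $\lambda$ contains $(3,1)$, and hence occurs in $s_{(2)}s_{(1,1)}X^{2p-4}$. Since $X^2=s_{(2)}+s_{(1,1)}$, we can apply (5.2).
- *$A=C^{(j)}$ with $j\ge0$.* Use (K3) and (5.1).
- *$A=NC^{(j)}$ with $N\ge2$ and $j\ge0$.* By (2.1), $F\ge C^{(j)}\cdot(C^{(j)})^{p-1}$. Both factors have length $1$. By the claim and (K1), the support of their product contains $\mathcal B_n(n-1)$.

In every case $\lambda\in\operatorname{supp}F$. This completes the proof of Theorem A. ∎

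## 6. Consequences

### Proof of Corollary B

Clearly (i) implies (ii).

Assume (ii). Write $n=\sum_jp^{n_j}$, with each power of $p$ used at most $p-1$ times. The function $\prod_jL^{(n_j)}$ is $F_\theta$ for a linear character $\theta$. Each $L^{(k)}$ has $c=d=1$ and tail sums $(p^k,p^{k-1},\dots,1,0,\dots)$. So the product has tail sums $\lfloor n/p^i\rfloor$, and its partition is $\rho$. Hence $a\preceq\rho$.

Suppose that $p^k\le n<p^k+p^{k-1}$ with $k\ge1$. Then one $n_j$ equals $k$ and all others are at most $k-2$. Replace the factor $L^{(k)}$ by $C[L^{(k-1)}]$. The new product again comes from a linear character. It is punctured by (T2), and its partition $\mu$ satisfies $\mu^-=\rho$. Hence $a\ne\rho$, and (iii) holds.

Assume (iii). Let $\theta\in\operatorname{Irr}(P_n)$, and let $F_\theta$ have partition $\mu$ of length $\ell$. By (T4), $g_i\le\lfloor n/p^i\rfloor$ for all $i$. So $\mu$ dominates $\rho$, and $a\preceq\rho\preceq\mu$.

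Suppose that $F_\theta$ is punctured and $a=\mu^-$. Then $g_{\ell-1}=\mu_\ell\ge p$, so $n\ge p^\ell$. The tail sums of $\mu^-$ are $(g_0,\dots,g_{\ell-1},1,0,\dots)$, so $\mu^-$ also dominates $\rho$. Thus $\rho\preceq\mu^-=a\preceq\rho$, and therefore $a=\mu^-=\rho$.

It follows that $\lfloor n/p^\ell\rfloor=1$ and $\lfloor n/p^{\ell-1}\rfloor=\mu_\ell$. By (T3) the latter is a power of $p$. It lies in $[p,2p)$, so it equals $p$. Hence $p^\ell\le n<p^\ell+p^{\ell-1}$, and $a=\rho$ contradicts (iii).

So both conditions of Theorem A hold, and $\lambda\in\Omega(\theta)$. This proves (i). ∎

### The tree statistics and the prime 3

In the trees of [GL25], each vertex at which $L$ is applied is called a *person*. The statistic $\gamma_i(\theta)$ counts the people for which the longest chain of people strictly below them has exactly $i$ members.

**Proposition 6.1.** *For every odd prime $p$ and every $\theta\in\operatorname{Irr}(P_n)$, we have $g_1(F_\theta)=\gamma_0(\theta)$ and $g_2(F_\theta)=\gamma_1(\theta)$. In particular $M(\theta)=n-\gamma_0(\theta)$, also when $p=3$.*

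*Proof.* Both pairs of statistics add under products and are multiplied by $p$ under $C[\,\cdot\,]$. Consider $L[F_\varphi]$, assuming the claim for $\varphi$.

If $\gamma_1(\varphi)>0$, then $\ell(F_\varphi)\ge3$, and again both pairs are multiplied by $p$.

Suppose $\gamma_1(\varphi)=0$. A tree without people corresponds to a trivial character. So in the construction of $F_\varphi$, the operation $L$ is applied only to functions $C^{(j)}$. These have $c=d=1$, and the table shows that $F_\varphi$ has $c=1$. By (T4), after multiplication by $p$, both $g_1$ and $\gamma_0$ gain $1$ if $\gamma_0(\varphi)=0$. Otherwise both $g_2$ and $\gamma_1$ gain $1$.

Finally, $M(\theta)=\mu_1=n-g_1$, because $\mu$ is lexicographically greatest in $\Omega(\theta)$ and $\Omega(\theta)$ is closed under conjugation. ∎

The later tail sums are not determined by the $\gamma_i$. For $p=5$, the functions $L[L[L^5]]$ and $L[L[C[L]]]$ both come from characters of $P_{625}$ with $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(125,5,1,0)$. Their partitions are $(500,120,5)$ and $(500,120,4,1)$. This is why the table keeps track of $c$ and $d$.

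The hypothesis $p\ge5$ in Theorem A cannot be dropped. For $p=3$ we have $L(z_1,z_2)=z_1z_2(z_1+z_2)$, and hence $L^{(3)}(z_1,z_2)=(z_1z_2)^{13}(z_1+z_2)$. So $(15,12)\notin\operatorname{supp}L^{(3)}$. However, $L^{(3)}$ is unpunctured with $\mu=(18,6,2,1)$, and $(15,12)\preceq\mu$.
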